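# Differentiate first, then pass to the limit: an elementary proof of the Volterra Wishart Laplace transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abi Jaber expressed the conditional Laplace transform of the integrated Volterra Wishart process through a Fredholm resolvent, and showed that this resolvent solves a Riccati equation. We deduce the whole theorem from a scalar Gaussian integral, the derivatives of a matrix inverse and a matrix determinant, and one passage to the limit. The proof uses no infinite-dimensional spectral theory, Fredholm determinants, differentiation of operators or Itô formula. It also removes one hypothesis.

## 1. The theorem

Fix $T>0$. Let $W$ be a standard $d\times m$ matrix Brownian motion for a filtration $(\mathcal F_t)$, and let $g_0:[0,T]\to\mathbb R^{d\times m}$ be continuous. Call a measurable kernel $K:[0,T]^2\to\mathbb R^{d\times d}$ *admissible* if

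- $K(s,r)=0$ for $r>s$, and
- $s\mapsto K(s,\cdot)$ is a continuous map from $[0,T]$ to $L^2([0,T];\mathbb R^{d\times d})$.

This is the first hypothesis of [1, Theorem 3.3]. We will not need the second, $\sup_r\int_0^T|K(s,r)|^2ds<\infty$.

For admissible $K$ and $t\le s$, put

$$X_s=g_0(s)+\int_0^sK(s,r)\,dW_r,\qquad g_t(s)=\mathbb E[X_s\mid\mathcal F_t]=g_0(s)+\int_0^tK(s,r)\,dW_r .$$

Both are mean-square continuous in $s$. We use jointly measurable versions (with respect to $\mathcal F_t$ in the case of $g_t$). Their paths are almost surely square integrable. For $t,s,u\in[0,T]$, put

$$C_t(s,u)=\int_t^TK(s,r)K(u,r)^\top dr,\qquad \dot C_t(s,u)=-K(s,t)K(u,t)^\top .$$

Admissibility and the Cauchy–Schwarz inequality give:

$$C\text{ is continuous in }(t,s,u),\qquad C_t(s,u)=C_t(u,s)^\top,\qquad C_t(s,u)=0\ \text{ if }s\wedge u\le t. \tag{1}$$

Fix $w\in\mathbb S^d_+$. Write $c_t=\sqrt w\,C_t\sqrt w$ and $(F\star G)(s,u)=\int_0^TF(s,z)G(z,u)\,dz$. The *resolvent* $R_t$ of $-2c_t$ is defined by

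$$R_t=-2c_t-2c_t\star R_t=-2c_t-2R_t\star c_t. \tag{2}$$

By (1), solving (2) on $[0,T]^2$ is the same as solving it on $[t,T]^2$ and extending by zero. Define

$$\psi_t=-\sqrt w\,R_t\sqrt w,\qquad \Psi_t(ds,du)=-w\,\delta_s(du)\,ds+\psi_t(s,u)\,ds\,du,$$

$$\phi_t=m\int_t^T\left(\int_{(r,T]^2}\operatorname{tr}\big(\Psi_r(ds,du)K(u,r)K(s,r)^\top\big)\right)dr .$$

Accordingly, $\Psi_t\star F=-wF+\psi_t\star F$ and $F\star\Psi_t=-Fw+F\star\psi_t$.

**Theorem.** *Let $K$ be admissible and $t\in[0,T]$.*

**(a)** *For every $v\in\mathbb S^d_+$,*

$$\mathbb E\left[e^{-\operatorname{tr}(vX_TX_T^\top)}\,\middle|\,\mathcal F_t\right]=\frac{\exp\left(-\operatorname{tr}\left(v(I+2C_t(T,T)v)^{-1}g_t(T)g_t(T)^\top\right)\right)}{\det(I+2C_t(T,T)v)^{m/2}} .$$

**(b)** *Equation (2) has a continuous solution, which is unique in $L^2$. For all $s,u\in[0,T]$,*

$$\psi_t(s,u)=-2\int_t^T(\Psi_r\star\dot C_r\star\Psi_r)(s,u)\,dr,\qquad \psi_t(t,\cdot)=\psi_t(\cdot,t)^\top=0. \tag{3}$$

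*Thus $t\mapsto\psi_t(s,u)$ is absolutely continuous and solves the Riccati equation $\dot\psi_t=2\Psi_t\star\dot C_t\star\Psi_t$.*

**(c)** *We have*

$$\mathbb E\left[e^{-\int_t^T\operatorname{tr}(wX_sX_s^\top)ds}\,\middle|\,\mathcal F_t\right]=\exp\left(\phi_t+\int_{(t,T]^2}\operatorname{tr}\big(g_t(s)^\top\Psi_t(ds,du)g_t(u)\big)\right).$$

This contains all of [1, Theorem 3.3], with two clarifications. First, the last line of that statement omits the minus sign in $\psi_t$. We use the correct sign, as in [1, Theorem 2.7]. Second, time derivatives are those of absolutely continuous functions, as in [1, Lemma C.3]. Section 5 shows that they need not exist at every $t$, even under the hypotheses of [1].

## 2. Earlier proofs and what is new

I know of three routes to this theorem or its close relatives. This account, and the references other than [1], are from memory; I could not search the literature.

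1. **Spectral expansion.** Following Kac and Siegert [4], the paper [1] obtains a Fredholm determinant from Mercer's theorem and the Karhunen–Loève expansion. It then differentiates this determinant and an operator inverse. Three further lemmas (C.1–C.3) transfer the derivative from operators to kernels. Vectorization gives the matrix case.

2. **Gaussian measures on Hilbert space.** One can shorten the first step by quoting the determinant formula for such measures [5, Chapter 1]. The equation for $\phi$ then requires differentiating a Fredholm determinant along a trace-class path, and the kernel equation remains to be proved.

3. **Martingale verification.** The later papers [2, 3] treat related models that also allow leverage. They first establish an operator Riccati equation. They then compute the Itô dynamics of a quadratic functional of the curve $g_t$ and conclude by a martingale argument.

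There is also a filtering approach to Cameron–Martin type formulas [6], which leads to a different Riccati–Volterra equation.

All three routes do calculus in infinite dimensions. **The new point is that all the calculus can be done on matrices.** Once integrated in time, the two differential equations become identities that contain no determinant and do not involve the dimension. A single limit then gives the Laplace transform, the equation for $\phi$ and the Riccati equation together.

The integrated Riccati equation also shows that $-R_t/2$ is the covariance function of another admissible kernel. So the regularity of the resolvent and its boundary condition follow from (1), and this replaces Appendix C of [1]. As by-products, the second hypothesis on $K$ disappears and (3) holds for every $(s,u)$.

The ingredients are classical. Finite-rank approximation is standard, and [1, Proposition 2.6] uses a discretization for numerical purposes. Formula (10) below is a triangular factorization in the tradition of the Bellman–Krein formula [7] and of Gohberg and Krein [8]. No result from these references is used in the proof.

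## 3. Two identities that do not depend on the dimension

Let $H$ be a separable real Hilbert space. We regard $f\in H^p$ as a matrix with $p$ columns in $H$, that is, as a linear map $\mathbb R^p\to H$ with adjoint $f^*$. Operators on $H$ act column by column. We write $\langle f,g\rangle=\operatorname{tr}(f^*g)$ and $\|f\|^2=\langle f,f\rangle$.

Let $r\mapsto k_r\in H^d$ be measurable with $\int_0^T\|k_r\|^2dr<\infty$. Set

$$Q_t=\int_t^Tk_rk_r^*\,dr,\qquad A_t=(I+2Q_t)^{-1},\qquad h_t=A_tk_t .$$

Integrals of operators are meant in the weak sense. Since $Q_t$ is bounded, self-adjoint and nonnegative, $A_t$ exists, is self-adjoint and has norm at most $1$.

**Lemma.** *For every $t\in[0,T]$,*

$$A_t=I-2\int_t^Th_rh_r^*\,dr. \tag{4}$$

*Moreover, let $y$ and $Y$ be $H^m$-valued random variables, with $y$ measurable for $\mathcal F_t$, such that*

$$e^*Y=e^*y+\int_t^Te^*k_r\,dW_r\quad\text{a.s., for each }e\in H. \tag{5}$$

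*Then*

$$\mathbb E\left[e^{-\|Y\|^2}\,\middle|\,\mathcal F_t\right]=\exp\left(-m\int_t^T\langle k_r,A_rk_r\rangle\,dr-\langle y,A_ty\rangle\right). \tag{6}$$

**Proof.** *Finite dimension.* The matrix $Y-y=\int_t^Tk_r\,dW_r$ is independent of $\mathcal F_t$, and its $m$ columns are independent with law $N(0,Q_t)$. In an orthonormal basis that diagonalizes $Q_t$, all its entries are therefore independent. For $\xi\sim N(0,\lambda)$ and $x\in\mathbb R$, completing the square gives

$$\mathbb E\,e^{-(x+\xi)^2}=(1+2\lambda)^{-1/2}e^{-x^2/(1+2\lambda)} .$$

Multiplying over the entries, we obtain

$$\mathbb E\left[e^{-\|Y\|^2}\,\middle|\,\mathcal F_t\right]=\det(I+2Q_t)^{-m/2}\,e^{-\langle y,A_ty\rangle}. \tag{7}$$

The matrix function $r\mapsto I+2Q_r\ge I$ is absolutely continuous, with derivative $-2k_rk_r^*$. The formulas for the derivative of an inverse and of a determinant give, for almost every $r$,

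$$\frac{d}{dr}A_r=2h_rh_r^*,\qquad \frac d{dr}\log\det(I+2Q_r)=-2\langle k_r,A_rk_r\rangle .$$

Integrate over $[t,T]$ and use $Q_T=0$. The first formula gives (4). The second gives

$$\log\det(I+2Q_t)=2\int_t^T\langle k_r,A_rk_r\rangle\,dr, \tag{8}$$

which turns (7) into (6).

*Infinite dimension.* Let $P_n$ be the orthogonal projection onto the span of the first $n$ vectors of any orthonormal basis. Replace $(k,y,Y)$ by $(P_nk,P_ny,P_nY)$. Then $A_r$ and $h_r$ become

$$A_r^n=(I+2P_nQ_rP_n)^{-1},\qquad h_r^n=A_r^nP_nk_r .$$

The operator $A_r^n$ preserves $P_nH$ and is the identity on its orthogonal complement. So (4) and (6) hold for the projected data, by the finite-dimensional case.

Since $\|A_r^n\|\le1$ and $P_n\to I$ strongly, for every $f\in H$ we have

$$A_r^nP_nf-A_rf=A_r^n\big[(P_nf-f)+2(Q_r-P_nQ_rP_n)A_rf\big]\longrightarrow0 .$$

Hence $h_r^n\to h_r$ for each $r$, and in particular $r\mapsto h_r$ is measurable. Likewise $A_t^nP_ny\to A_ty$, and $\|P_nY\|\to\|Y\|$. The $dr$-integrands in the projected versions of (4) and (6) are bounded in norm by $\|k_r\|^2$, and $e^{-\|P_nY\|^2}\le1$. Dominated convergence gives (4) and (6). ∎

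## 4. Proof of the theorem

### Part (a)

Apply (7) with $H=\mathbb R^d$, $k_r=\sqrt v\,K(T,r)$, $y=\sqrt v\,g_t(T)$ and $Y=\sqrt v\,X_T$. With $C=C_t(T,T)$, we have $Q_t=\sqrt v\,C\sqrt v$. The claim follows from

$$\det(I+2Q_t)=\det(I+2Cv),\qquad \sqrt v\,A_t\sqrt v=v(I+2Cv)^{-1}.$$

The first identity is $\det(I+MN)=\det(I+NM)$. The second follows from $(I+2Q_t)\sqrt v=\sqrt v\,(I+2Cv)$.

### Setting for (b) and (c)

Admissibility gives $K\in L^2([0,T]^2)$, so $K(\cdot,r)\in L^2$ for almost every $r$. Set $K(\cdot,r)=0$ for the remaining $r$. This changes neither $X$, $g$, $C$ nor any $dr$-integral. Take

$$H=L^2([0,T];\mathbb R^d),\qquad k(s,r)=\sqrt w\,K(s,r),\qquad k_r=k(\cdot,r).$$

By Fubini's theorem, $Q_t$ is the integral operator with kernel $c_t$.

### Part (b)

We write (4) in terms of kernels. Since $h_r=k_r-2Q_rh_r$, the formula

$$h(s,r):=k(s,r)-2\int_0^Tc_r(s,z)h_r(z)\,dz \tag{9}$$

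defines a representative of $h_r$ at every $s$. By (1), the integral term is continuous in $s$, measurable in $r$, zero for $s\le r$, and bounded by a constant times $\|k_r\|$. By dominated convergence, $h$ is an admissible kernel. Therefore

$$R_t(s,u):=-2\int_t^Th(s,r)h(u,r)^\top dr \tag{10}$$

has the three properties in (1). By (4) and Fubini's theorem, $R_t$ is the kernel of $A_t-I$.

An $L^2$ kernel with integral operator $\mathbf R$ solves (2) almost everywhere exactly when

$$(I+2Q_t)(I+\mathbf R)=(I+\mathbf R)(I+2Q_t)=I,$$

that is, when $\mathbf R=A_t-I$. So (10) is the unique solution of (2), and by continuity it solves (2) everywhere. The boundary condition in (3) holds because $R_t(s,u)=0$ for $s\wedge u\le t$.

Next, the identity $h_r-k_r=(A_r-I)k_r$ reads

$$h(s,r)-k(s,r)=\int_0^TR_r(s,z)k(z,r)\,dz .$$

It holds for every $s$, since both sides are continuous in $s$. Multiplying by $-\sqrt w$ gives

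$$-\sqrt w\,h(s,r)=-wK(s,r)+\int_0^T\psi_r(s,z)K(z,r)\,dz .$$

Since $\dot C_r(s,u)=-K(s,r)K(u,r)^\top$ and $\psi_r(z,u)=\psi_r(u,z)^\top$, it follows that

$$(\Psi_r\star\dot C_r\star\Psi_r)(s,u)=-\sqrt w\,h(s,r)h(u,r)^\top\sqrt w .$$

So the Riccati equation in (3) is (10), multiplied by $-\sqrt w$ on the left and by $\sqrt w$ on the right.

### Part (c)

Put $Y(s)=\mathbf 1_{\{s>t\}}\sqrt w\,X_s$ and $y(s)=\mathbf 1_{\{s>t\}}\sqrt w\,g_t(s)$. For every $s\in[0,T]$,

$$Y(s)-y(s)=\int_t^Tk(s,r)\,dW_r\quad\text{a.s.},$$

both sides being zero when $s\le t$. Multiplying by $e(s)^\top$, integrating in $s$ and exchanging the integrals gives (5).

To justify the exchange, let $Z\in L^2(\Omega)$ and let $B$ be an entry of $W$. By the Riesz representation theorem, there is $\zeta\in L^2([t,T])$ with $\mathbb E[Z\int_t^Tf\,dB]=\int_t^Tf\zeta\,dr$ for all $f\in L^2([t,T])$. Tested against any such $Z$, the exchange is therefore the ordinary Fubini theorem.

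Thus (6) applies, and $\|Y\|^2=\int_t^T\operatorname{tr}(wX_sX_s^\top)\,ds$. It remains to rewrite the exponent. Since $A_r-I$ has kernel $R_r$, every $f\in H^p$ that vanishes almost everywhere on $[0,r]$ satisfies

$$-\langle\sqrt w f,A_r\sqrt w f\rangle=\int_{(r,T]^2}\operatorname{tr}\big(f(s)^\top\Psi_r(ds,du)f(u)\big).$$

Taking $f=K(\cdot,r)$ and using cyclicity of the trace gives

$$\phi_t=-m\int_t^T\langle k_r,A_rk_r\rangle\,dr. \tag{11}$$

Taking $r=t$ and $f=\mathbf 1_{(t,T]}g_t$ identifies $-\langle y,A_ty\rangle$ with the double integral in (c). This completes the proof. ∎

## 5. Complements

Nothing in this section is needed for the theorem.

**The determinant form.** The introduction of [1] also states the result with a Fredholm determinant. The operator $Q_t$ is nonnegative with finite trace $\int_t^T\|k_r\|^2dr$, so it has an orthonormal eigenbasis, with eigenvalues $\lambda_i$. Use this basis in the proof of the Lemma. For the projected data, (8) reads

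$$\sum_{i\le n}\log(1+2\lambda_i)=2\int_t^T\langle P_nk_r,h^n_r\rangle\,dr .$$

Letting $n\to\infty$ and using (11) gives

$$e^{\phi_t}=\prod_i(1+2\lambda_i)^{-m/2}=\det(I+2Q_t)^{-m/2}.$$

**Derivatives need not exist at every time.** Take $d=m=w=1$, $T=2$ and $K(s,r)=\mathbf 1_{\{r\le s\wedge1\}}$. This kernel satisfies both hypotheses of [1]. For $r>1$ we have $k_r=0$. As $r\uparrow1$, we have $\|A_r-I\|\to0$ and $\|k_r\|^2=2-r\to1$. By (11), $\phi$ has left derivative $1$ and right derivative $0$ at $t=1$. Since (c) determines $\phi$, the absolutely continuous reading is necessary.

If $r\mapsto K(\cdot,r)$ is continuous in $L^2$, as it is for convolution kernels, then $r\mapsto h_r$ is continuous, because $A_r$ is norm continuous by (4). In that case (10) and (11) show that both differential equations hold at every $t$, the Riccati equation in $L^2([0,T]^2)$.

**A check.** Take $d=m=1$, $K(s,r)=\mathbf 1_{\{r\le s\}}$ and $\gamma=\sqrt{2w}$. Equation (9) is solved by

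$$h(s,r)=\sqrt w\,\frac{\cosh\gamma(T-s)}{\cosh\gamma(T-r)}\,\mathbf 1_{\{r\le s\}} .$$

Then $\langle k_r,h_r\rangle=\frac\gamma2\tanh\gamma(T-r)$, and (11) gives $e^{\phi_0}=(\cosh\gamma T)^{-1/2}$. This is the classical Cameron–Martin formula for $\mathbb E\exp(-w\int_0^TW_s^2\,ds)$.
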